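# The auxiliary field problem and the presymplectic form on the light cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for a free massless supermultiplet to have a Lorentz-covariant, scale-invariant off-shell action with finitely many fields. For example, $m$ copies of the four-dimensional $\mathcal N=4$ Maxwell multiplet have such an action exactly when $64\mid m$. We also prove an obstruction that needs neither covariance nor scale invariance. It shows that no finite set of auxiliary fields closes more than 9 supersymmetries of maximal super Yang–Mills theory, or more than 17 of maximal supergravity.

## 1. Introduction

The auxiliary field problem asks whether a supersymmetric theory has a local action, with finitely many fields, on which supersymmetry closes without the equations of motion.

**Previous results.**

* Siegel and Roček [SR] excluded $\mathcal N=4$ super Yang–Mills theory by counting Lorentz spinors, using that auxiliary fermions come in pairs. Rivelles and Taylor [RT] obtained covariant no-go results for higher dimensions and for supergravity. These are necessary conditions only. See [CGGG] for the assumptions behind the count, and for the problem as an open question.
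* Howe, Nicolai and Van Proeyen [HNV] found a covariant off-shell action for linearized ten-dimensional $\mathcal N=1$ supergravity.
* Berkovits [B] closed 9 of the 16 supersymmetries of super Yang–Mills theory using seven auxiliary scalars, and showed that 9 is maximal within that ansatz; see also [E, BBBM]. The closing subalgebra is not Lorentz invariant. Bossard, Howe and Stelle [BHS] discuss a formalism with 17 supersymmetries for maximal supergravity reduced to two dimensions.

To my knowledge, there was no bound valid for arbitrary non-covariant auxiliary fields, and no necessary and sufficient criterion in the covariant case.

**New results.**

1. **Theorem A** is a divisibility condition on the number of physical states, valid for arbitrary finite sets of auxiliary fields. It gives the bounds 9 and 17. In particular Berkovits's number is optimal.
2. **Theorem B** classifies the massless multiplets that have a covariant off-shell action without dimensionful constants. It holds in every dimension $d\ge3$, for any spins, any amount of supersymmetry and any compact internal symmetry.
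3. **Theorem C** evaluates the criterion for sixteen supercharges. It produces off-shell actions for pure maximally supersymmetric Maxwell theories in $d=3,4,5$.

**Method.** Saberi and Williams [SW] describe a free theory by a complex with a possibly degenerate shifted pairing. No action is required. Pairings are obtained by pullback, and are compared up to homotopy. We use their framework to state the homotopy invariance of a Hermitian form on the physical states, and to cover self-dual fields. The signature of this form is constrained by off-shell closure. We construct actions by pulling a pairing back to unconstrained superfields. Section 7 shows that the obstruction disappears if presymplectic theories are allowed in place of actions.

We also use two classical devices: crossing forms from the theory of spectral flow [RS], and maximal lattices from the theory of Witt groups [MH].

## 2. Actions and the crossing form

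### 2.1 Supersymmetry

Let $d\ge3$. The real supercharges form a Euclidean space $S$ of dimension $N$, with symmetric anticommuting involutions $\alpha_1,\dots,\alpha_{d-1}$. Identify a momentum with $p=p_0+\sum p_i\alpha_i$, and put
$$\gamma_p(s,s')=\langle s,ps'\rangle,\qquad q(p)=p_0^2-\sum p_i^2 .$$
The supersymmetry algebra is $\{Q_s,Q_{s'}\}=2\gamma_p(s,s')$. Set
$$\tau=\alpha_{d-1},\qquad \pi_\pm=\tfrac12(1\pm\tau),\qquad S_\pm=\pi_\pm S .$$
Both $S_\pm$ have dimension $N/2$, since $\alpha_1$ exchanges them.

We work along the line
$$p(t)=\pi_++t\pi_-,\qquad q(p(t))=t,$$
which crosses the light cone at $p_*=p(0)$. The form $\gamma_{p(t)}$ is positive definite for $t>0$, and has $N/2$ positive and $N/2$ negative directions for $t<0$. We write $K(t)$ for $K(p(t))$, and a dot for $d/dt$ at $t=0$.

### 2.2 Off-shell actions

**Definition.** Let $S'\subset S$ be a subspace. An *off-shell action for $S'$* consists of a finite-dimensional real space $F=F_0\oplus F_1$ of bosonic and fermionic components, and matrices on $F_{\mathbb C}$, polynomial in $p$,
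$$K=\begin{pmatrix}K_0&0\\0&K_1\end{pmatrix},\qquad Q_s=\begin{pmatrix}0&b_s\\a_s&0\end{pmatrix}.$$
Here $Q_s$ is linear in $s\in S'$, and we require:

1. $K^\dagger=K$ and $Q_s^\dagger K=KQ_s$ for real $p$;
2. $K\,\big(Q_sQ_{s'}+Q_{s'}Q_s-2\gamma_p(s,s')\big)=0$;
3. $K_0$, $iK_1$, $b_s$ and $ia_s$ are polynomials in $ip$ with real coefficients.

The matrix $K$ is the kinetic operator. Condition (1) is invariance of the action. Condition (2) is closure up to gauge transformations. Condition (3) says that the action and transformations are real. The conventions are those in which $\dot x^2+i\psi\dot\psi$ has $K=\mathrm{diag}(p^2,p)$, $a=p$, $b=1$.

An off-shell formulation of an interacting theory that is regular at its flat supersymmetric vacuum gives such data by linearization. This is the sense in which our no-go results apply to interacting theories. Infinite sets of fields and off-shell central charges are outside the problem.

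Conditions (1) and (2) extend to polynomial identities. Hence, for every complex $p$,
$$Y(p)=F_{\mathbb C}/\ker K(p)$$
is a graded module for the Clifford algebra of $(S',\gamma_p)$. For real $p$, the matrix $K(p)$ induces a nondegenerate Hermitian form on $Y(p)$, for which the $Q_s$ are self-adjoint.

### 2.3 Presymplectic complexes

The following is the constant-coefficient form of the free presymplectic BV theories of [SW], with signs absorbed into the pairing and with no ellipticity requirement.

A *presymplectic complex* is a finite-dimensional graded space $E$ with a polynomial differential $D(p)$ of degree one and a polynomial Hermitian form $\omega(p)$. The form pairs $E^j$ with $E^{1-j}$, satisfies $D^\dagger\omega=\omega D$, and may be degenerate.

A *morphism* is a polynomial chain map $f:E\to E'$ that preserves the pairing up to homotopy:
$$f^\dagger\omega'f-\omega=D^\dagger\eta+\eta'D$$
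for some $\eta,\eta'$.

Define the space of physical states and its *crossing form* by
$$\mathcal H=H^0(E,D(p_*)),\qquad c(x,y)=\omega(p_*)(x,\dot Dy).$$

**Lemma 1.** The form $c$ is well defined and Hermitian on $\mathcal H$, and morphisms preserve it.

*Proof.* Differentiating $D^2=0$ shows that $\dot D$ acts on the cohomology at $p_*$. The form $\omega$ also descends to cohomology. Differentiating $D^\dagger\omega=\omega D$ and evaluating on cocycles shows that $c$ is Hermitian.

For a morphism, $f\dot D-\dot D'f=D'\dot f-\dot fD$. So $f$ intertwines $\dot D$ and $\dot D'$ on cohomology. The homotopy terms vanish on cocycles. ∎

An action $K$ has a BV complex with $E^0=F_{\mathbb C}$, $E^1$ its dual, $D|_{E^0}=K$, and the tautological pairing. The ghosts map onto the module $\mathcal G$ of polynomial vectors annihilated by $K$. Write $\mathcal G(p)$ for the space of values of these vectors at $p$. Then
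$$\mathcal H=\ker K(p_*)/\mathcal G(p_*),\qquad c(x,y)=x^\dagger\dot Ky .$$

We say that a theory *has $n$ bosonic polarizations* if the bosonic part of $\mathcal H$ has dimension $n$ and $c$ is positive definite on it.

For the standard actions of scalars, forms and gravitons, $\mathcal H$ is the usual space of transverse polarizations. On it $K(t)$ is $t$ times a positive form, so $n$ is the usual count. The same holds for self-dual forms. Indeed, the map of [SW] from the self-dual complex to the unconstrained one is the identity in degrees $\le0$ and pulls back the pairing, so it embeds $\mathcal H$ isometrically.

By Lemma 1, $(\mathcal H,c)$ is unchanged by any chain of morphisms that are quasi-isomorphisms at $p_*$. This includes adding or eliminating auxiliary and Stueckelberg fields.

Write $\operatorname{sig}$ for the number of positive eigenvalues minus the number of negative ones.

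**Lemma 2.** Let $K$ be a polynomial Hermitian matrix whose crossing form is nondegenerate. For small $t>0$, both $K(\pm t)$ have the generic rank of $K$, and
$$\operatorname{sig}K(t)-\operatorname{sig}K(-t)=2\operatorname{sig}c .$$

*Proof.* Choose $g_1,\dots,g_m\in\mathcal G$ whose values at $p_*$ form a basis of $\mathcal G(p_*)$. Let $G(t)\subset\ker K(t)$ be the span of their values at $p(t)$. Choose subspaces $V_1,V_2$ with
$$\ker K(0)=V_2\oplus G(0),\qquad F_{\mathbb C}=V_1\oplus\ker K(0).$$
For small $t$ we have $F_{\mathbb C}=V_1\oplus V_2\oplus G(t)$. On $V_1\oplus V_2$,
$$K(t)=\begin{pmatrix}\kappa+O(t)&O(t)\\O(t)&tc+O(t^2)\end{pmatrix},$$
with $\kappa$ nondegenerate. Rescale $V_2$ by $|t|^{-1/2}$. As $t\to0^\pm$, the form then tends to the nondegenerate form $\kappa\oplus(\pm c)$.

This proves the signature formula, and shows that $\ker K(t)=G(t)$ for small $t\ne0$. The $g_i$ are generically independent, so the rank $\dim F-m$ is the generic rank. ∎

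## 3. The general obstruction

Let $\delta(k)$ be the dimension of an irreducible real module over $k-1$ anticommuting square roots of $-1$. Every such real module has dimension divisible by $\delta(k)$. By [ABS],
$$\delta(1),\dots,\delta(8)=1,2,4,4,8,8,8,8,\qquad \delta(k+8)=16\,\delta(k).$$

**Theorem A.** Suppose that an off-shell action for $S'$ has $n$ bosonic polarizations, and that $k=\dim S'>N/2$. Then $\delta(k)$ divides $2n$.

*Proof.* Let $r$ be the generic rank of $K_0$. Fix a small $t>0$ as in Lemma 2, applied to $K_0$. Let $\nu$ be the number of negative eigenvalues of $K_0(t)$. We examine the bosonic part $Y_0(p)$ at three momenta.

*Imaginary momentum.* Choose a real future timelike $p$ such that $K_0(ip)$ has rank $r$. This is possible because the points $ip$ are Zariski dense. Let $Q_1,\dots,Q_k$ correspond to a $\gamma_p$-orthonormal basis of $S'$. On $Y(ip)$ they anticommute and satisfy $Q_j^2=i$. So the $k-1$ operators $-iQ_jQ_k$, with $j<k$, anticommute and square to $-1$.

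By (3), the matrices $K_0$ and $-iQ_jQ_k|_{F_0}=-b_j(ia_k)$ are real at $ip$. These operators therefore act on the real $r$-dimensional space $F_0/\ker K_0(ip)$. Hence
$$\delta(k)\mid r .$$

*Timelike momentum.* Take a $\gamma_{p(t)}$-orthonormal basis of $S'$. The operators $Q_jQ_k$, with $j<k$, are anticommuting isometries of $Y_0(p(t))$ with square $-1$. They generate a finite group. Average a positive inner product over this group and diagonalize $K_0(t)$ with respect to it. The negative spectral subspace is invariant and has real dimension $2\nu$. Hence
$$\delta(k)\mid2\nu .$$

*Spacelike momentum.* Since $k>N/2$, the space $S'$ contains unit vectors $s_\pm\in S_\pm$. On $Y(p(-t))$ we have $Q_{s_+}^2=1$ and $Q_{s_-}^2=-t$. The invertible even operator $Q_{s_+}Q_{s_-}$ thus multiplies the Hermitian form by $-t$. Hence
$$\operatorname{sig}K_0(-t)=0 .$$

Lemma 2 now gives $2n=\operatorname{sig}K_0(t)=r-2\nu$, which is divisible by $\delta(k)$. ∎

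**Corollary.** With finitely many fields, covariant or not, the number $k$ of supercharges that close off shell is bounded as follows.

| Theory | $N$ | $n$ | Bound |
|---|---|---|---|
| Maximal Maxwell multiplet, $3\le d\le10$ | 16 | 8 | $k\le9$ |
| Six-dimensional $(2,0)$ tensor multiplet | 16 | 8 | $k\le9$ |
| Pure $\mathcal N=3$ supergravity, $d=4$ | 12 | 8 | $k\le9$ |
| Pure $\mathcal N=4$ supergravity, $d=4$ | 16 | 16 | $k\le10$ |
| Maximal supergravity, including $d=11$ and IIB | 32 | 128 | $k\le17$ |

The bound $k\le9$ also holds for maximal super Yang–Mills theory with any compact connected nonabelian gauge group, in any gauge-invariant formulation.

*Proof.* Each bound exceeds $N/2$. The function $\delta$ is nondecreasing, with $\delta(10)=32$, $\delta(11)=64$ and $\delta(18)=512$. This gives the table.

In the Yang–Mills case, the group $G$ of constant gauge transformations acts on the linearized fields and preserves $K$ and the $Q_s$. Let $\mathfrak g$ be a simple summand of its Lie algebra. The multiplicity space $\operatorname{Hom}_G(\mathfrak g,F)$ inherits an off-shell action, with physical states $\operatorname{Hom}_G(\mathfrak g,\mathcal H)$. The representation $\mathfrak g_{\mathbb C}$ is irreducible and occurs once in the adjoint representation. So this action has 8 bosonic polarizations. ∎

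For Maxwell and Yang–Mills theory the bound is attained [B, BBBM]. We do not claim that the other bounds are attained.

## 4. The covariant criterion

### 4.1 Definitions and statement

Fix a compact Lie group $H$ of internal symmetries, possibly trivial. It acts orthogonally on $S$ and commutes with the $\alpha_i$.

Let $\mathbb G$ be the even Clifford group of Minkowski space. This is the real algebraic group generated by $\mathrm{Spin}(1,d-1)$ and the nonzero scalars, inside the abstract Clifford algebra on the $\alpha_i$. It acts on $S$, and on momenta by
$$g\cdot p=(g^T)^{-1}pg^{-1},$$
where $T$ is the anti-automorphism fixing the $\alpha_i$.

A *covariant off-shell action* is a finite-dimensional real algebraic representation $F$ of $\mathbb G\times H$, with equivariant polynomial matrices $K$ and $Q_s$, $s\in S$, that have real coefficients and satisfy (1) and (2). The element $-1\in\mathbb G$ gives the statistics.

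This is the usual notion of a Lorentz-covariant action without dimensionful constants. A component $e_j$ of weight $w_j$ under scalars is a field of mass dimension $(d-w_j)/2$, with $w_j$ even for bosons and odd for fermions. The entries $K_{jl}$ and $(Q_s)_{jl}$ are homogeneous of degrees $(w_j+w_l)/2$ and $(1+w_l-w_j)/2$. Rescaling $e_j$ by $i^{\lceil w_j/2\rceil}$ turns reality of the coefficients into condition (3). From now on $\mathcal H$ and $Y(p)$ denote real vector spaces.

Let $\mathrm{Pin}(d-1)$ be the group generated by the unit vectors in the span of the $\alpha_i$. Put
$$G_0=\mathrm{Spin}(d-2)\times H,\qquad G_1=\mathrm{Pin}(d-1)\times H,$$
where $\mathrm{Spin}(d-2)$ is built from $\alpha_1,\dots,\alpha_{d-2}$. Clifford algebras of $S$ and $S_\pm$ have the relation $Q_s^2=|s|^2$.

* A *massless multiplet* is a finite-dimensional real $\mathrm{Cl}(S_+)$-module with a compatible action of $G_0$. Its complexification is the usual CPT-complete space of polarizations.
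* A *long multiplet* is a finite-dimensional real $\mathrm{Cl}(S)$-module with a compatible action of $G_1$.

The involution $\tau\in G_1$ commutes with $G_0$ and fixes $S_+$. So the $(-1)$-eigenspace $Y^-$ of $\tau$ on a long multiplet $Y$ is a massless multiplet.

For a covariant action, (1) and (2) make $\mathcal H$ a massless multiplet, and $c$ is invariant under the compact group
$$\Gamma=\mathrm{Pin}(S_+)\ltimes G_0 .$$
The action *realizes* $X$ if $c$ is positive definite and $\mathcal H\cong X$. Covariance then determines the physical modes at every nonzero null momentum. There are none at non-null momenta, where $K$ has constant rank. This is a condition on particle content. It ignores zero momentum, and so does not distinguish a form field from its dual.

**Theorem B.** A massless multiplet $X$ is realized by a covariant off-shell action if and only if there are long multiplets $Y_1,Y_2$ with
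$$X\oplus Y_2^-\cong Y_1^- .$$
In that case the fields can be taken to be finitely many unconstrained superfields, on which the algebra closes exactly.

### 4.2 Orbits and stabilizers

The group $\mathbb G$ has three orbits on complex momenta: the open set $\Omega=\{q\ne0\}$, the punctured cone $C$, and the origin.

The stabilizer of $p(1)=1$ is $\{g:g^Tg=1\}=\mathrm{Pin}(d-1)$. The stabilizer of $p_*$ is generated by $\mathrm{Spin}(d-2)$, the one-parameter group
$$T_u=\pi_++u\pi_-,\qquad T_{-1}=\tau,$$
and the null rotations $1+\xi\pi_+$, with $\xi$ in the span of $\alpha_1,\dots,\alpha_{d-2}$.

From now on, *weight* means weight under $T_u$. The generators $\xi\pi_+$ and the supercharges in $S_-$ have weight 1. The supercharges in $S_+$ have weight 0. Since $T_u\cdot p(u^2t)=p(t)$, covariance gives
$$K(u^2t)(x,y)=K(t)(T_ux,T_uy),\qquad T_uQ_s(u^2t)=Q_s(t)T_u\quad(s\in S_+).\tag{4}$$

### 4.3 Necessity

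A real representation of a compact group with an invariant nondegenerate symmetric form splits into invariant positive and negative parts. Write $\sigma$ for their difference in the real representation ring. It is independent of the splitting, and is locally constant in continuous families.

Given a covariant action, split $Y(p(1))$ in this way under $\mathrm{Pin}(S)\ltimes G_1$. The positive and negative parts are long multiplets $Y_1$ and $Y_2$.

**Lemma 3.** If $c$ is nondegenerate, then in $RO(\Gamma)$
$$\sigma(\mathcal H,c)=[Y_1^-]-[Y_2^-].$$

*Proof.* The group $\Gamma$ acts by isometries on each $Y(p(t))$. Call its signature $\sigma(t)$. By (4) with $u$ real, $\sigma(t)$ is constant on each open half-line. We compute the jump in two ways.

First, return to the proof of Lemma 2. The generators of $\Gamma$ preserve $G(t)$ for small $t$. They act on $V_1\oplus V_2\cong F/G(t)$ by matrices regular at $t=0$. At $t=0$ they preserve $\ker K(0)$, so the block $V_2\to V_1$ is $O(t)$.

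After rescaling $V_2$, both off-diagonal blocks are $O(|t|^{1/2})$. The representations therefore converge, together with their forms, to $Y(p_*)\oplus(\mathcal H,\pm c)$. Thus
$$\sigma(1)-\sigma(-1)=2\sigma(\mathcal H,c).$$

Second, the identities (4) are Laurent polynomial in $u$, so they hold at $u=i$ when $K$ is extended bilinearly. Let $F^\pm$ be the eigenspaces of $\tau$. They are orthogonal for $K(t)$, and are preserved by the generators of $\Gamma$.

Define $\Theta=T_i$ on $F^+$ and $\Theta=-iT_i$ on $F^-$. This operator is real and invertible. By (4) it induces a $\Gamma$-isomorphism $Y(p(-1))\to Y(p(1))$. It preserves the form where $\tau=1$ and reverses its sign where $\tau=-1$. Thus
$$\sigma(1)-\sigma(-1)=2\big([Y_1^-]-[Y_2^-]\big).$$
The group $RO(\Gamma)$ is torsion-free, so the lemma follows. ∎

If the action realizes $X$, then $\sigma(\mathcal H,c)=[X]$. This proves necessity in Theorem B.

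## 5. Construction of the action

Suppose $X\oplus Y_2^-\cong Y_1^-$. Give $Y=Y_1\oplus Y_2$ a form invariant under $\mathrm{Pin}(S)\ltimes G_1$, positive on $Y_1$ and negative on $Y_2$, with the two summands orthogonal.

Let $A=\mathbb R[p]$. Let $U$ be the $A$-algebra generated by the $Q_s$ subject to the supersymmetry relations. As an equivariant $A$-module, $U\cong A\otimes\Lambda S$.

We use the standard equivalence between equivariant vector bundles on a homogeneous space and algebraic representations of the stabilizer. Both $\Omega$ and $C$ have real base points, so it applies over $\mathbb R$.

**Step 1: a maximal lattice.** The representation $Y$ defines an equivariant bundle on the affine variety $\Omega$. Its sections form a finitely generated projective $A[1/q]$-module $M$. This module has a perfect invariant symmetric form $h$, and an equivariant action of $U$ with the $Q_s$ self-adjoint.

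A *lattice* is a finitely generated $A$-submodule $L\subset M$, stable under $\mathbb G\times H$ and $U$, with $L[1/q]=M$. It is *integral* if $h(L,L)\subset A$.

Applying $U$ to a finite-dimensional invariant generating subspace of $M$ gives a lattice. Multiplying by a power of $q$ makes it integral. The dual
$$L^\vee=\{m\in M:h(m,L)\subset A\}\cong\operatorname{Hom}_A(L,A)$$
is again a lattice, and it contains every integral lattice containing $L$. Since $A$ is Noetherian, a maximal integral lattice exists. Fix one, and call it $L$.

The module $L$ is torsion-free, so it is locally free outside an invariant closed set of codimension at least two. Hence it is locally free away from the origin.

**Step 2: pull back the form.** Choose a finite-dimensional invariant subspace $W\subset L$ generating $L$. Put $F=\Lambda S\otimes W$. There is an equivariant surjection of $U$-modules
$$\varpi:\ U\otimes W=A\otimes F\longrightarrow L .$$
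The source describes unconstrained superfields. Let $Q_s$ act on it by left multiplication, and set $K=\varpi^*h$. This is a covariant off-shell action with exact closure, and $Y(p(1))=Y$.

Since $h$ is nondegenerate, $\mathcal G=\ker\varpi$. Thus $F/\mathcal G(p_*)$ is the fibre $L(p_*)$, and $\mathcal H$ is the radical of $h$ on that fibre. If $m,m'\in L$ have values in $\mathcal H$ at $p_*$, then
$$c\big(m(p_*),m'(p_*)\big)=\frac{d}{dt}\Big|_{0}h(m,m')(p(t)).\tag{5}$$
It remains to prove that $c$ is positive definite and that $\mathcal H\cong X$.

**Step 3: $c$ is nondegenerate.** Let $e\ge0$ be minimal with $q^eL^\vee\subset L$. Suppose $e\ge2$. For $x,y\in L^\vee$,
$$h(q^{e-1}x,q^{e-1}y)=q^{e-2}h(q^ex,y)\in A .$$
So $L+q^{e-1}L^\vee$ is a strictly larger integral lattice, a contradiction. Hence $qL^\vee\subset L$.

Let $B(t)$ be the Gram matrix of a local basis of $L$, restricted to the line $p(t)$. We have shown that $tB(t)^{-1}$ is regular at $0$.

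Suppose $z\in\ker B(0)$ lies in the radical of $c$. Then $\dot Bz$ is orthogonal to $\ker B(0)$, so $\dot Bz=-B(0)z'$ for some $z'$. Thus $B(t)(z+tz')=O(t^2)$. Applying $B(t)^{-1}$ gives $z+tz'=O(t)$, so $z=0$.

**Step 4: there is no isotropic submodule.** Call $I\subset\mathcal H$ a *submodule* if it is stable under the stabilizer of $p_*$ in $\mathbb G\times H$ and under all $Q_s(p_*)$, $s\in S$. A submodule defines an equivariant $U$-stable subbundle $\mathcal I$ of $L|_C$. Put
$$L_I=\{m\in L:\ m|_C\text{ is a section of }\mathcal I\}.$$
This is a lattice containing $qL$. Since $\mathcal I$ lies in the radical of $h|_C$, we have $h(L_I,L)\subset qA$.

Every vector of $I$ is the value at $p_*$ of an element of $L_I$. To see this, extend the vector to a local section of $\mathcal I$ and clear denominators. The result lies in $\mathcal I$ on a dense open subset of $C$, hence on all of $C$. In particular, $I\ne0$ implies $L_I\ne qL$.

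Suppose that $I\neq0$ is isotropic for $c$. By (5), the polynomials $h(m,m')/q$, for $m,m'\in L_I$, vanish at $p_*$. Their span is $\mathbb G$-stable, so they vanish on $C$. Since $q$ is irreducible, they are divisible by $q$. Therefore $q^{-1}L_I$ is an integral lattice strictly containing $L$. This contradicts maximality.

**Step 5: identify $\mathcal H$.** Differentiating (4) gives
$$c(T_ux,T_uy)=u^2c(x,y).$$
So $c$ pairs weight $w$ with weight $2-w$. The sum of the weight spaces with $w>1$ is isotropic, and by §4.2 it is a submodule. It vanishes by Step 4. By Step 3 the weight spaces with $w<1$ then vanish as well.

Thus $\mathcal H$ has pure weight 1. The generators of null rotations and the supercharges in $S_-$ act on it by zero. Every $\Gamma$-stable subspace is therefore a submodule.

Split $\mathcal H=\mathcal H_+\oplus\mathcal H_-$ into orthogonal positive and negative $\Gamma$-representations. These have no irreducible constituent in common. Otherwise the graph of a suitably scaled isomorphism between two such constituents would be an isotropic submodule, because an invariant symmetric form on a real irreducible representation is unique up to scale.

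Lemma 3 gives $[\mathcal H_+]-[\mathcal H_-]=[X]$. Hence $\mathcal H_-=0$ and $\mathcal H_+\cong X$. This proves Theorem B. ∎

## 6. Sixteen supercharges

Take the supersymmetry algebra obtained by reduction from ten-dimensional $\mathcal N=1$ supersymmetry, with $H$ trivial. Put
$$\Lambda_3=8\mathbb Z,\qquad\Lambda_4=\Lambda_5=64\mathbb Z,\qquad\Lambda_d=0\quad(6\le d\le10).$$

**Theorem C.**

1. The sum of $m$ identical maximal Maxwell multiplets has a covariant off-shell action if and only if $m\in\Lambda_d$.
2. For $4\le d\le 10$, linearized half-maximal supergravity with $m$ Maxwell multiplets has one if and only if $m-(10-d)\in\Lambda_d$.

The existence for $m=10-d$ in part 2 is the result of [HNV] and its dimensional reductions.

*Proof.* We have $\mathrm{Cl}(S_\pm)=\operatorname{End}\Sigma_\pm$ and $\mathrm{Cl}(S)=\operatorname{End}\Sigma$, with $\dim\Sigma_\pm=16$ and $\Sigma\cong\Sigma_+\otimes\Sigma_-$. By triality, as representations of $\mathrm{Spin}(8)$,
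$$\Sigma_\pm=8_v\oplus S_\mp .$$
The module $\Sigma_+$ is the Maxwell multiplet.

The action of $\mathrm{Spin}(9)$ on $S$ lifts uniquely to $\mathrm{Spin}(S)$, and so acts on $\Sigma$. Let $\tau$ act by the product of an orthonormal basis of $S_-$. This product squares to 1, commutes with $S_+$ and anticommutes with $S_-$. By uniqueness of the lift, we obtain a compatible action of $\mathrm{Pin}(9)$, which we restrict to $\mathrm{Pin}(d-1)$. Choose the sign so that $\tau$ is $+1$ on $8_v\subset\Sigma_-$ and $-1$ on $S_+\subset\Sigma_-$.

The Clifford algebras are real matrix algebras. So every massless multiplet is $\Sigma_+\otimes v$, for a real representation $v$ of $\mathrm{Spin}(d-2)$. Likewise every long multiplet is $\Sigma\otimes R$, for a real representation $R$ of $\mathrm{Pin}(d-1)$. Writing $R^\pm$ for the eigenspaces of $\tau$,
$$(\Sigma\otimes R)^-=\Sigma_+\otimes v_R,\qquad v_R=8_vR^-+S_+R^+ .$$

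Let $J\subset RO(\mathrm{Spin}(d-2))$ be the additive group generated by the $v_R$. By Theorem B, $\Sigma_+\otimes v$ has a covariant off-shell action exactly when $v\in J$.

Let $V$ be the vector representation of $\mathrm{Spin}(d-2)$. Part 1 concerns $v=m$, and part 2 concerns $v=V+m$. Taking $R$ to be the sign representation shows that $8_v=V+10-d$ lies in $J$. Both parts therefore follow from
$$J\cap\mathbb Z=\Lambda_d,$$
which we now prove.

*The case $d=3$.* Let $\varepsilon$ be the nontrivial character of $\mathrm{Spin}(1)=\{\pm1\}$. Then $8_v=8$ and $S_+=8\varepsilon$. So $J\subset8\,RO$ and $8\in J$.

*The case $d\ge6$.* The element $g=\alpha_1\alpha_2\alpha_3\alpha_4$ lies in $\mathrm{Spin}(d-2)$. It has trace $4-4=0$ on $8_v$. It also has trace zero on $S_+$, where it anticommutes with $\alpha_1\alpha_5\in\mathrm{Spin}(8)$ (in ten-dimensional numbering, with $\tau=\alpha_9$). Every character in $J$ thus vanishes at $g$, so $J\cap\mathbb Z=0$.

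*The cases $d=4,5$.* Restrict characters to the maximal torus generated by $\alpha_1\alpha_2$. Let $y=z+z^{-1}$ be the character with helicities $\pm\frac12$. Real characters lie in $\mathbb Z[y]$, and
$$8_v=y^2+4,\qquad S_\pm=4y .$$
Split $R$ according to the action of $-1\in\mathrm{Pin}(d-1)$.

If $-1$ acts trivially, then $R^\pm\in\mathbb Z[y^2]$. Every pair of such polynomials arises from a virtual representation. Indeed, $R\mapsto R^++\theta R^-$, with $\theta^2=1$, is a ring homomorphism. Its image contains $\theta$, from the sign representation. It also contains $V+\theta$, from the vector representation with $\tau$ acting as a reflection, and $V=y^2+d-6$.

If $-1$ acts as $-1$, then $\alpha_1$ exchanges $R^+$ and $R^-$ and inverts the torus. So $R^+=R^-=yf$ with $f\in\mathbb Z[y^2]$. The choice $R=S$ gives $f=4$.

Thus every element of $J$ has the form
$$(y^2+4)\,a+4y\,b+y(y+2)^2f,\qquad a,b,f\in\mathbb Z[y^2],$$
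and all $a,b$ occur together with $f=-4$.

Suppose this expression is an integer $m$. Its odd part gives $4b+(y^2+4)f=0$, so $f\in4\mathbb Z[y^2]$. Its even part gives
$$m=(y^2+4)a+4y^2f .$$
Setting $y^2=-4$ shows that $64\mid m$. Conversely,
$$64=16(y^2+4)+4y(y^2+4)-4y(y+2)^2\in J .\qquad∎$$

The actions in part 1 are free, and we do not claim that they have manifest $R$-symmetry. By the corollary to Theorem A, they have no nonabelian Yang–Mills deformation that keeps all supersymmetries off shell.

## 7. Presymplectic models always exist

The obstructions above come from asking for an action. They are absent in the wider class of theories introduced in [SW].

**Proposition.** Every massless multiplet $X$ is the space of physical states, with positive crossing form, of a finite covariant presymplectic complex that is exact off the light cone. Supersymmetry acts on this complex strictly and preserves its pairing.

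*Proof.* Let $\tau$ act on $X$ by $-1$. By the Peter–Weyl theorem, this representation of $G_0\times\langle\tau\rangle$ occurs in a finite-dimensional representation $R$ of $G_1$. For the long multiplet $Y=\mathrm{Cl}(S)\otimes R$, the space $Y^-$ contains $\mathrm{Cl}(S_+)\otimes X$. Hence $X$ is a summand of $Y^-$.

Apply Section 5 with $Y_1=Y$ and $Y_2=0$. This gives a lattice $L$ with $\mathcal H\cong Y^-$ and $c$ positive. By Step 5, $X\subset\mathcal H$ is a submodule. Consider the complex of $U$-modules
$$L\longrightarrow q^{-1}L_X$$
in degrees 0 and 1. By Step 4, $h$ pairs its two terms into $A$. The complex is exact on $\Omega$. Near $p_*$, in a basis of $L$ adapted to the subbundle defined by $X$, its differential is $\mathrm{diag}(q,\dots,q,1,\dots,1)$. Its physical states are therefore $X$, with crossing form $c|_X$.

Resolve this complex equivariantly by modules $U\otimes W_j$ with $W_j$ finite-dimensional. By Hilbert's syzygy theorem, truncating sufficiently far to the left gives a bounded complex of $U$-modules that are finite and free over $A$. By complete reducibility, each term is $A$ tensored with a finite-dimensional representation.

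Pull back the pairing to this resolution. Both complexes are locally free away from the origin, so the resolution preserves fibre cohomology there. It preserves the crossing form by Lemma 1, whose proof is local at $p_*$. ∎
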